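\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathfrak U}
\newcommand{\Sl}{\mathfrak S}
\newcommand{\M}{\mathcal M}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Non-Statistical Dynamics Forced by Topological Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the topological type of a smooth interval map can by itself exclude physical measures. For a residual set of values $h\in(\frac12\log2,\log2)$, \emph{every} unimodal map with negative Schwarzian derivative, H\"older derivative and entropy $h$ is non-statistical: the empirical measures of almost every point accumulate on all invariant measures. The critical point may have any order, and may be asymmetric or flat. Moreover, every compact connected set of invariant measures of a tent map is forced, by a dense set of larger entropies, to be exactly the almost sure limit set. Finally, we determine which entropies force the existence of a physical measure for all $C^1$ maps with negative Schwarzian derivative, apart from a countable set of values.
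\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the statistical behaviour of a smooth interval map is dictated by its topology. We first describe the answers informally and compare them with earlier work. Section~\ref{sec:results} contains the definitions and precise statements, Section~\ref{sec:free} sets up the symbolic tools, and Sections~\ref{sec:criterion}--\ref{sec:classification} contain the proofs.

\subsection{Overview of Results}

Coates and Luzzatto \cite{CL} studied a class of interval maps which are all topologically conjugate to one another. They found three kinds of behaviour in it: an absolutely continuous physical measure, a physical measure on a repelling fixed point, and no physical measure at all. The third kind survives perturbations supported away from the fixed points and the discontinuity. It is destroyed by an arbitrarily small change in the order of a fixed point, although the topological type stays the same.

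How persistent can non-statistical dynamics be for \emph{smooth} maps? It cannot hold on an open set of smooth unimodal maps, because hyperbolic maps are dense \cite{Koz}. One can still ask that it survive every perturbation which keeps the topological type, including large ones and ones which change the order of the critical point. We show that this happens, and that it happens for the generic topological type.

Let $\U$ be the class of $C^1$ unimodal maps with negative Schwarzian derivative, restricted to their core intervals. Let $\U^H\subset\U$ consist of those with H\"older derivative. The class $\U^H$ contains the logistic maps, the maps $1-a|x|^\ell$ with $\ell>1$, and all $C^3$ S-unimodal maps, flat or not.

\begin{maintheorem}\label{A}
There is a residual set of $h\in(\frac12\log 2,\log 2)$ such that every $f\in\U^H$ with topological entropy $h$ is non-statistical. In fact, the empirical measures of Lebesgue almost every point accumulate on every $f$-invariant probability measure.
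\end{maintheorem}

All periodic orbits of these maps are hyperbolic and repelling, and the maps with a non-flat critical point are topologically exact. Smoothness cannot be dropped: the tent map of entropy $h$ has a physical measure equivalent to Lebesgue.

Our second result describes which behaviours can be forced. The accumulation points of the empirical measures of any orbit form a compact connected set of invariant measures. There is no other restriction. Invariant measures of maps with different entropies are compared through itineraries, see Section~\ref{sec:itin}.

\begin{maintheorem}\label{B}
Let $\mathcal C$ be a non-empty compact connected set of invariant measures of a mixing tent map with infinite critical orbit and entropy $h_0$. There is a dense set of $h\in(h_0,\log2)$ such that, for every $f\in\U^H$ with entropy $h$, the empirical measures of Lebesgue almost every point accumulate exactly on $\mathcal C$.
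\end{maintheorem}

When $\mathcal C$ is the segment between two periodic measures, we obtain the behaviour of the non-statistical maps in \cite{CL}. When $\mathcal C$ is a point, we find that \emph{any} such invariant measure is the physical measure of a whole topological class. It may be a Dirac mass on a repelling fixed point, a measure of positive entropy, or a non-trivial convex combination of periodic measures, which never occurs in \cite{CL}. The set $\mathcal C$ may also be non-convex, for instance a circle.

Entropy is continuous in $C^1$ families of unimodal maps \cite{MT}. Hence every $C^1$-continuous family in $\U^H$ which takes two different entropies in $(\frac12\log2,\log2)$ contains uncountably many maps as in Theorem~\ref{A}. No transversality is needed. Among real-analytic maps with a quadratic critical point, the classes in Theorems~\ref{A} and~\ref{B} are submanifolds of codimension one \cite{ALM}.

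The last result concerns the opposite question.

\begin{maintheorem}\label{C}
Let $h\in(\frac12\log2,\log2)$, and suppose that the tent map of entropy $h$ has an infinite critical orbit. If the empirical measures of this orbit converge, then every $f\in\U$ with entropy $h$ has a physical measure. If they do not, then some $f\in\U$ with entropy $h$ is non-statistical.
\end{maintheorem}

The first alternative holds for Lebesgue almost every $h$, by \cite{Br98b}. So almost every entropy forces a physical measure, while a generic entropy forbids one for all maps in $\U^H$.

\subsection{Physical Measures and Earlier Work}

\subsubsection{Definitions}
For a continuous map $f$ of a compact metric space, let $\M(f)$ be the set of invariant Borel probability measures with the weak-$*$ topology. The \emph{empirical measures} of a point $x$ are
\[
\mu_t(x):=\frac1t\sum_{i=0}^{t-1}\delta_{f^i(x)},
\]
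and $V(x)\subset\M(f)$ denotes their set of accumulation points.

\begin{defn}
An interval map has a \emph{physical measure} $\mu$ if $V(x)=\{\mu\}$ for Lebesgue almost every $x$. It is \emph{non-statistical} if $V(x)$ has more than one element for Lebesgue almost every $x$.
\end{defn}

Thus, as in \cite{CL}, our physical measures have basins of full measure.

\subsubsection{Non-statistical maps}
The problem of persistence was posed by Takens \cite{Tak}. For maps with neutral fixed points, see \cite{CL} and its references, and \cite{CS} for other shapes of the limit set.

The closest earlier work is that of Hofbauer and Keller \cite{HK90,HK95}. Following Johnson's example \cite{Joh}, they found logistic maps with singular physical measures, including a Dirac mass on a repelling fixed point. They also found non-statistical logistic maps, including ones whose typical orbits accumulate on all invariant measures. The idea of making the critical orbit almost periodic at many scales comes from these papers. Their parameters are selected inside a given family of maps. Talebi \cite{Tal} obtained maximal oscillation for rational maps by a Baire argument, again inside a given family.

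The new features of Theorems~\ref{A} and~\ref{B} are that one explicit combinatorial condition works for all maps at once, and that the limit set is an arbitrary continuum. The first is not automatic. Bruin showed that some topological types force an absolutely continuous invariant probability for non-flat maps \cite{Br94}, but that in general the existence of such a measure is not a topological invariant \cite{Br98a}.

The first half of Theorem~\ref{C} is essentially due to Hofbauer and Keller \cite{HK90,Kel}. We include a proof valid for the class $\U$. The second half is, as far as we know, new. The use of flat critical points to bind typical orbits to the critical orbit is familiar in the non-recurrent case \cite{BM,Zwe}.

\subsubsection{Method and scope}
Estimates which are uniform over all critical orders cannot rely on the usual real bounds. We use instead that the push-forward of Lebesgue measure along a monotone branch has a \emph{convex} density. A definite part of the mass therefore lies near the two ends of the image, and these ends are on the critical orbit. The bookkeeping is a symbolic form of Hofbauer's tower.

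We treat only one turning point. In particular, we do not decide whether non-statistical maps have measure zero in families of multimodal polynomials, as they do in the quadratic family \cite{Lyu}. The example in the second half of Theorem~\ref{C} is $C^\infty$ away from the critical point, but we only show that it is $C^1$ there.

\section{Statement of Results}\label{sec:results}

\subsection{Unimodal maps}
Let $I=[0,1]$. A continuous map $f:I\to I$ is \emph{unimodal} if there is $c\in(0,1)$ such that $f$ is strictly increasing on $[0,c]$ and strictly decreasing on $[c,1]$, with $f(c)=1$ and $f(1)=0$. We write $c_j:=f^j(c)$.

Let $\U$ be the set of $C^1$ unimodal maps which, on $I\setminus\{c\}$, are $C^3$ and satisfy
\[
f'\neq0,\qquad Sf:=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2<0 .
\]
For an integer $k\ge2$, let $\U^k$ be the set of $f\in\U$ with
\[
|f'(x)|\le k\quad\text{and}\quad|f'(x)-f'(y)|\le k|x-y|^{1/k}\qquad\text{for all }x,y\in I.
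\]
These sets increase with $k$, and their union is $\U^H$.

For $s\in(\sqrt2,2)$, let $T_s$ be the unimodal map with slopes $\pm s$. It has entropy $\log s$. It is \emph{exact}: every non-degenerate interval has an iterate equal to $I$. Put
\[
\Sl:=\{s\in(\sqrt2,2):\text{the turning point of $T_s$ has an infinite orbit}\}.
\]
Only countably many slopes are excluded. Let $\U_s$ be the set of $f\in\U$ with entropy $\log s$, and let $\U^H_s:=\U_s\cap\U^H$.

\subsection{Itineraries}\label{sec:itin}
If the orbit of $x$ avoids $c$, its \emph{itinerary} $\iota(x)=\iota_0\iota_1\cdots$ is given by $\iota_t=\sL$ if $f^t(x)<c$, and $\iota_t=\sR$ if $f^t(x)>c$. We ignore the countably many other points. If $c$ is not periodic, the \emph{kneading sequence} is $\kappa=\kappa_1\kappa_2\cdots:=\iota(c_1)$. It begins with $\sR\sL$.

A word is \emph{even} if it contains an even number of letters $\sR$. Sequences, and words of equal length, are ordered at their first difference: $\sL\prec\sR$ if the common prefix is even, and $\sR\prec\sL$ otherwise. Let $\sigma$ be the shift. For $s\in\Sl$, let $\kappa(s)$ be the kneading sequence of $T_s$, and put
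\[
\Sigma_s:=\{u:\ \sigma\kappa(s)\preceq\sigma^nu\preceq\kappa(s)\text{ for all }n\ge0\},\qquad \M_s:=\M(\sigma|_{\Sigma_s}).
\]
The sets $\Sigma_s$ and $\M_s$ increase with $s$. For $f\in\U_s$, itineraries identify $\M(f)$ with $\M_s$ (Lemma~\ref{lem:identify}), and we use this identification throughout. For a finite word $w$, let $\nu_w$ be the invariant probability on the orbit of $w^\infty$.

\subsection{Forced limit sets}
Our basic result is a combinatorial criterion. It applies when the kneading sequence begins with superexponentially long repetitions.

\begin{thm}\label{thm:criterion}
Let $s\in\Sl$. Suppose that, for each $n$, the sequence $\kappa(s)$ begins with $w_n^{q_n}$, where
\[
\frac{\log q_n}{|w_n|}\to\infty .
\]
Then for every $f\in\U^H_s$ and almost every $x$, the set $V(x)$ contains every accumulation point of $(\nu_{w_n})$.
\end{thm}

The next two results are the precise forms of Theorems~\ref{A} and~\ref{B}.

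\begin{thm}\label{thm:generic}
There is a residual subset $\mathfrak R$ of $(\sqrt2,2)$, contained in $\Sl$, such that $V(x)=\M_s$ for every $s\in\mathfrak R$, every $f\in\U^H_s$ and almost every $x$.
\end{thm}

\begin{thm}\label{thm:realize}
Let $s_0\in\Sl$, and let $\mathcal C\subset\M_{s_0}$ be non-empty, compact and connected. Every open subinterval of $(s_0,2)$ contains uncountably many $s\in\Sl$ such that $V(x)=\mathcal C$ for every $f\in\U^H_s$ and almost every $x$.
\end{thm}

\subsection{Forced physical measures}
For a sequence $u$, write $E_t(u):=\frac1t\sum_{i<t}\delta_{\sigma^iu}$. Theorem~\ref{C} is the following statement.

\begin{thm}\label{thm:classification}
For $s\in\Sl$ the following are equivalent:
\begin{enumerate}
\item the sequence $E_t(\kappa(s))$ converges;
\item every $f\in\U_s$ has a physical measure;
\item no $f\in\U_s$ is non-statistical.
\end{enumerate}
\end{thm}

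\section{Kneading Theory and Free Times}\label{sec:free}

\subsection{Classical facts}
We use the following results. For (K1)--(K4) see \cite{MT,CE}, in particular \cite[Theorem III.1.4]{CE} for (K4). Fact (K5) follows from the specification property \cite{Blo,Sig}, and (K6) is Singer's theorem \cite[Section II.6]{dMvS}.

\begin{description}
\item[(K1)] On $\Sl$, the sequence $\kappa(s)$ is strictly increasing in $s$ and is not eventually periodic. Each $u\in\Sigma_s$ codes a unique $T_s$-orbit by closed halves of $I$. This defines a continuous semiconjugacy $\pi$ from $\Sigma_s$ onto $I$, which is one-to-one except over the preimages of the turning point.
\item[(K2)] Let $f$ be unimodal with entropy $\log s$, where $s\in(\sqrt2,2)$. There is a continuous non-decreasing surjection $H:I\to I$ with $H\circ f=T_s\circ H$ which sends $c$ to the turning point of $T_s$. If the latter is not periodic, then $f$ and $T_s$ have the same kneading sequence.
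\item[(K3)] Entropy is a non-decreasing function of the kneading sequence.
\item[(K4)] Let $\varphi$ be an increasing $C^1$ homeomorphism of $[0,1]$ with $\varphi'(0)=0$ and $\varphi'>0$ elsewhere. Let $\kappa$ begin with $\sR\sL$, be not eventually periodic, and satisfy $\sigma^j\kappa\prec\kappa$ for all $j\geq1$. Then for some $a\in(0,2]$ the map $1-a\varphi(|x|)$ has kneading sequence $\kappa$. Restricted to $[1-a,1]$ and rescaled, it is unimodal in our sense.
\item[(K5)] Periodic measures are dense in $\M(T_s)$.
\item[(K6)] If $f\in\U$ has a periodic orbit with multiplier of modulus at most $1$, then this orbit attracts $c$ or an endpoint of $I$.
\end{description}

\begin{lem}\label{lem:identify}
Let $s\in\Sl$ and $f\in\U_s$. The critical orbit of $f$ does not converge to a periodic orbit, and all periodic orbits are repelling. The maps $H_*:\M(f)\to\M(T_s)$ and $\pi_*:\M_s\to\M(T_s)$ are affine homeomorphisms. They identify $V(x)$ with the set of accumulation points of $E_t(\iota(x))$.
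\end{lem}

\begin{proof}
By (K2), $c$ is not periodic and $f$ has kneading sequence $\kappa(s)$. If the critical orbit converged to a periodic orbit, then $\kappa(s)$ would be eventually periodic, contrary to (K1). Both endpoints of $I$ lie on the critical orbit, so all periodic orbits are repelling by (K6).

The fibre of $H$ over a periodic point is a closed interval, and some iterate of $f$ maps it increasingly into itself. If it were non-degenerate, it would contain a non-repelling periodic point. So the countably many non-trivial fibres of $H$ lie over non-periodic points. The same is true of $\pi$. Invariant probabilities have no atoms at non-periodic points, so $H_*$ and $\pi_*$ are injective. They are continuous and onto, being induced by factor maps between compact spaces. The last claim follows from $\pi(\iota(x))=H(x)$.
\end{proof}

On signed measures on $\{\sL,\sR\}^{\mathbb N}$ we use the norm
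\[
\|m\|:=\sum_{r\ge1}2^{-r}\max_{|v|=r}|m([v])|,
\]
where $[v]$ is the cylinder of the word $v$. On probability measures it induces the weak-$*$ topology, with diameter at most $1$. Since $\sum_{r\geq1}2^{-r}(r-1)=1$, we have
\begin{equation}\label{eq:edge}
\|tE_t(u)-tE_t(u')\|\le1\quad\text{if $u$ and $u'$ have the same first $t$ letters.}
\end{equation}
In particular, if $\kappa$ begins with $w^q$ and $p=|w|$, then
\begin{equation}\label{eq:periodic}
\|E_j(\kappa)-\nu_w\|\le 2p/j\qquad\text{for }1\le j\le qp .
\end{equation}

\subsection{Free times}
Fix $s\in\Sl$ and $f\in\U_s$, and write $\kappa=\kappa(s)$. We extend every itinerary by $\iota_{-1}:=\sR$. For $t\ge0$ put
\[
a_t(x):=\max\{0\le a\le t+1:\ \iota_{t-a}\cdots\iota_{t-1}=\kappa_1\cdots\kappa_a\}.
\]
Given an integer $K\geq1$, we call the time $t$ \emph{$K$-free} for $x$ if $a_t(x)\le K$.

A \emph{lap} of $f^t$ is a non-empty set of points with prescribed $\iota_0,\dots,\iota_{t-1}$. It is an interval on which $f^t$ is monotone and $a_t$ is constant.

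\begin{lem}\label{lem:ends}
Let $Z$ be a lap of $f^t$ and $e$ an endpoint of $Z$. There is $a\le a_t|_Z$ such that $f^t(e)=c_{a+1}$ and $\iota_{t-a}\cdots\iota_{t-1}=\kappa_1\cdots\kappa_a$ on $Z$. Moreover, if $W$ is a neighbourhood of $c_1$ in $I$, then $f^t$ maps all points of $Z$ close to $e$ into $f^a(W)$.
\end{lem}

\begin{proof}
There are three cases. If $f^i(e)=c$ for some $0\le i<t$, take $a=t-1-i$. If $e=1=c_1$, take $a=t$. If $e=0=c_2$, take $a=t+1$; here we use that $\iota_{-1}=\kappa_1$ and that $f(W)$ is a neighbourhood of $0$ in $I$. In each case the claims follow by continuity, because the orbit of $c_1$ avoids $c$.
\end{proof}

An orbit with few free times is made of long initial pieces of the critical orbit. Let $\Phi_t(x)$ be the number of $K$-free times in $[0,t]$. For $t\ge K$, let $\mathcal H(K,t)$ be the convex hull of $\{E_j(\kappa):K<j\le t+1\}$.

\begin{lem}\label{lem:parse}
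For $t\ge K$,
\[
\dist\big(E_t(\iota(x)),\mathcal H(K,t)\big)\le\frac{\Phi_t(x)+1}{t}+\frac1K .
\]
\end{lem}

\begin{proof}
We cut the word $\iota_{-1}\cdots\iota_{t-1}$ into pieces, starting from the right. Suppose that $\iota_{-1}\cdots\iota_{i-1}$ remains. If $i$ is $K$-free, remove the last letter. Otherwise remove the last $a_i(x)$ letters. This produces at most $\Phi_t(x)$ single letters, and at most $(t+1)/K$ prefixes of $\kappa$ of length greater than $K$.

By \eqref{eq:edge}, a prefix of length $j$ contributes $jE_j(\kappa)$ to $(t+1)E_{t+1}(\sR\,\iota(x))$, with an error of norm at most $1$. The contribution of a single letter is within $1$ of any element of $\mathcal H(K,t)$. Divide by $t+1$, and note that $\|E_{t+1}(\sR\,\iota(x))-E_t(\iota(x))\|\le1/(t+1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

The main estimate of the paper is the following. Its constants depend on $f$ only through $k$, and it holds for all sufficiently large times at once.

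\begin{prop}\label{prop:capture}
There are constants $C_k\uparrow\infty$, $k\ge2$, with the following property. Let $s\in\Sl$ and $f\in\U_s\cap\U^k$. Suppose that $\kappa(s)$ begins with $w^q$, where $p=|w|$ and $q\ge e^{C_kp}$. Then, for all $x$ outside a set of measure at most $2^{-k}$,
\[
\dist\big(E_t(\iota(x)),\mathcal H(kp,t)\big)\le\frac3k\qquad\text{for all }t\ge e^{C_kp}.
\]
\end{prop}

We prove it in three steps. First we find intervals of definite size which follow the critical orbit through the whole repetition. Then we show that at each free time an orbit lies in one of them with definite probability. Finally we count the free times.

Set
\[
K:=kp,\qquad\ell:=(q-1)p,\qquad\eta:=(8pk^{2p})^{-k},\qquad\theta:=\tfrac12k^{-p}16^{-k-1}\eta .
\]
Choose the increasing sequence $C_k\geq k$ so that $e^{C_kp}\ge\theta^{-4}$ for all $p\ge1$. Note that $\theta$ does not depend on $q$, and that
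\begin{equation}\label{eq:sizes}
\theta\le16^{-k-1},\qquad 8k(K+1)\le\theta^{-1},\qquad \ell-K\ge\tfrac12\theta^{-4}.
\end{equation}

\subsection{Intervals which follow the critical orbit}
Let $W_0$ be the closed interval with endpoints $c$ and $c_p$, and let $W_j:=f^j(W_0)$.

\begin{lem}\label{lem:gate}
For $1\le j\le\ell$, the interval $W_j$ has endpoints $c_j$ and $c_{j+p}$, and lies on the side $\kappa_j$ of $c$. For $1\le j\le K+1$ we have $|W_j|\ge\theta$.
\end{lem}

\begin{proof}
The first claim follows by induction, because $\kappa_j=\kappa_{j+p}$ for $1\le j\le\ell$.

Let $g:=f^p$. By the chain rule, $|g'(x)-g'(y)|\le pk^{2p}|x-y|^{1/k}$. Hence
\begin{equation}\label{eq:osc}
|x-y|\le\eta\quad\Longrightarrow\quad|g'(x)-g'(y)|\le1/8 .
\end{equation}
We observe that no point $z$ of the critical orbit satisfies both
\begin{equation}\label{eq:trap}
|g(z)-z|\le\eta/2\qquad\text{and}\qquad|g'|\le1/2\ \text{ on }\ [z-\eta,z+\eta]\cap I .
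\end{equation}
Otherwise $g$ would contract that interval into itself. The critical orbit would then converge to a periodic orbit, contrary to Lemma~\ref{lem:identify}.

Put $\Delta_i:=|W_{ip}|$. Since $g'(c)=0$, the second condition in \eqref{eq:trap} holds at $z=c$. Therefore $\Delta_0\ge\eta/2$. We claim that
\[
\Delta_{i+1}\ge\tfrac1{16}\min\{\eta,\Delta_i\}\qquad\text{whenever }(i+1)p\le\ell .
\]
Suppose not, and let $z=c_{(i+1)p}$, which is an endpoint of $W_{ip}$. Since $g(W_{ip})=W_{(i+1)p}$, the mean value theorem gives a point within $\eta$ of $z$ at which $|g'|\le1/16$. Applying \eqref{eq:osc} twice, we get $|g'|\le1/2$ within $\eta$ of $z$. Also $|g(z)-z|=\Delta_{i+1}\le\eta/2$. So \eqref{eq:trap} holds, which is impossible.

It follows that $\Delta_i\ge\frac1216^{-i}\eta$ for $ip\leq\ell$. For $1\leq j\le K+1$ take $i=\lceil j/p\rceil\le k+1$. Then $W_{ip}=f^{ip-j}(W_j)$, so $|W_j|\ge k^{-p}\Delta_i\ge\theta$.
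\end{proof}

\subsection{Convexity of the densities}

\begin{lem}\label{lem:convex}
Let $Z$ be a lap of $f^t$ on which $t$ is $K$-free. The points of $Z$ with no $K$-free time in $[t+K+1,\,t+\ell-K]$ have measure at least $\theta|Z|$.
\end{lem}

\begin{proof}
Let $M:=f^t(Z)$, and let $G:M\to Z$ be the inverse branch. In the interior of $M$ we have $SG\ge0$, which means that $|G'|^{-1/2}$ is concave. Hence $|G'|$ is convex.

Rescale $M$ to $(0,1)$, and let $\rho$ be the density of the push-forward of normalized Lebesgue measure on $Z$. It is proportional to $|G'|$. The function $\rho(y)+\rho(1-y)$ is convex and symmetric about $1/2$, so it is non-increasing on $(0,1/2)$. Its integral over $(0,1/2)$ is $1$, so its integral over $(0,\theta)$ is at least $2\theta$. Since $|M|\le1$, a proportion at least $2\theta$ of $Z$ is mapped within $\theta$ of an endpoint of $M$.

Take such a point $x$. Let $c_{a+1}$, with $a\le K$, be that endpoint, as given by Lemma~\ref{lem:ends}. Apply the last part of that lemma with $W=W_1$. It shows that $M$ and $W_{a+1}$ lie on the same side of their common endpoint $c_{a+1}$. By Lemma~\ref{lem:gate}, $f^t(x)\in W_{a+1}$, and therefore
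\[
\iota_{t-a}\cdots\iota_{t-a+\ell-1}=\kappa_1\cdots\kappa_\ell .
\]
For $K+1\le r\le\ell-K$ this gives $a_{t+r}(x)\ge a+r>K$.
\end{proof}

\subsection{Counting free times}

\begin{proof}[Proof of Proposition \ref{prop:capture}]
We regard Lebesgue measure as a probability $\mathbb P$, with the filtration $\mathcal F_t$ generated by the laps of $f^t$. Let $\tau_0:=0$, which is $K$-free. Let $\tau_{j+1}$ be the first $K$-free time greater than $\tau_j+K$, or $\infty$ if there is none. These are stopping times.

Put $X_j:=1$ if $\tau_j=\infty$ or $\tau_{j+1}-\tau_j>\ell-K$, and $X_j:=0$ otherwise. Then $X_j$ is $\mathcal F_{\tau_{j+1}}$-measurable, and $\mathbb P(X_j=1\mid\mathcal F_{\tau_j})\ge\theta$ by Lemma~\ref{lem:convex}. For $S_j:=X_0+\dots+X_{j-1}$ we obtain $\mathbb E\,2^{-S_j}\le(1-\theta/2)^j$. By Markov's inequality,
\[
\mathbb P(S_j\le\theta j/2)\le2^{\theta j/2}e^{-\theta j/2}\le e^{-\theta j/7}.
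\]
The sum of these bounds over $j\ge\theta^{-2}$ is at most $8\theta^{-1}e^{-1/(7\theta)}\le\theta\le2^{-k}$.

Let $x$ lie outside the union of these events. If $j\ge\theta^{-2}$ and $\tau_j\le t$, then $t\ge(\ell-K)\theta j/2$, so $j\le4\theta^3t$ by \eqref{eq:sizes}. Every $K$-free time lies in some $[\tau_j,\tau_j+K]$. Using \eqref{eq:sizes} again, for all $t\ge\theta^{-4}$ we get
\[
\Phi_t(x)\le(K+1)\big(2\theta^{-2}+4\theta^3t\big)\le t/k .
\]
The proposition now follows from Lemma~\ref{lem:parse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Since $V(x)$ is closed, it suffices to treat a countable dense set of accumulation points of $(\nu_{w_n})$. So it suffices to treat a single one, $\nu$. Passing to a subsequence, we may assume that $\nu_{w_k}\to\nu$ and $q_k\ge e^{C_kp_k}$, where $p_k=|w_k|\geq2$.

Let $t_k:=\lceil e^{C_kp_k}\rceil$, so that $t_k+1\le q_kp_k$. By \eqref{eq:periodic}, all of $\mathcal H(kp_k,t_k)$ lies within $2/k$ of $\nu_{w_k}$. We have $f\in\U^k$ for large $k$. Proposition~\ref{prop:capture} and the Borel--Cantelli lemma show that, for almost every $x$,
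\[
\|E_{t_k}(\iota(x))-\nu_{w_k}\|\le5/k\qquad\text{for all large }k .
\]
Hence $\nu\in V(x)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:generic} and \ref{thm:realize}}\label{sec:construction}

\subsection{Construction of the kneading sequences}
We put $C_1:=C_2$.

\begin{prop}\label{prop:build}
Let $s_-<s_+$ belong to $\Sl$, and let $\nu_n=\nu_{y_n}$, $n\ge1$, be periodic measures in $\M_{s_-}$. There are uncountably many $s\in\Sl\cap[s_-,s_+]$ such that, for every $n\geq1$, the sequence $\kappa=\kappa(s)$ begins with a word $w_n^{q_n}$, where the lengths $p_n=|w_n|$ increase and
\begin{enumerate}
\item[(a)] $\|\nu_{w_n}-\nu_n\|\le1/n$ and $q_n\ge e^{C_np_n}$;
\item[(b)] $\|E_j(\kappa)-\nu_n\|\le\|\nu_n-\nu_{n+1}\|+O(1/n)$ for $np_n<j\le q_{n+1}p_{n+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the initial word.}
Choose $s_*\in\Sl\cap(s_-,s_+)$. The iterated preimages of the interior fixed point of $T_{s_*}$ are dense, and their orbits avoid the turning point. Take one very close to $1$, and let $\lambda$ be the itinerary of the largest point of its orbit. Then $\lambda$ begins with a long prefix of $\kappa(s_*)$ and ends with $\sR^\infty$. Thus
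\[
\kappa(s_-)\prec\lambda\prec\kappa(s_+),\qquad\sigma^j\lambda\prec\lambda\quad\text{for }j\ge1 .
\]
There are only finitely many distinct inequalities here. So they are all decided within the first $m$ letters, for some $m\geq2$.

Let $P$ be the prefix of $\lambda$ of length $m$. It begins with $\sR\sL$, and every word of length $m$ occurring in $\Sigma_{s_-}$ is smaller than $P$. Let $w_0$ be an even prefix of $\lambda$ which is longer than $P$ and ends with $\sR^m$.

\emph{Step 2: the inserted words.}
We claim that for each $n\ge1$ there is $r_n$ with the following property. For every $b\ge1$ there is an even word $u=\gamma\,y_n^b\,\gamma'$ such that $|\gamma|+|\gamma'|\le r_n$, the word $u$ ends with $\sR^{m+n}$, and $\sR^mu$ occurs in $\Sigma_{s_-}$.

Write $T=T_{s_-}$. Let $A$ be a neighbourhood of the interior fixed point on which itineraries begin with $\sR^{m+n+1}$. Let $B$ be a small interval about the periodic point with itinerary $y_n^\infty$. For each $b$, some subinterval $B_b$ of $B$ follows the word $y_n^b$ and is then mapped onto $B$. By exactness there is $r\ge m$, independent of $b$, with $T^r(A)=T^r(B)=I$. So there is an interval of points which go from $A$ to $B_b$ in $r$ steps, then follow $y_n^b$, and then return to $A$ in $r$ steps. Their itineraries provide $u$. The spare final letter $\sR$ is kept or dropped to make $u$ even.

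\emph{Step 3: the sequence.}
Put $q_0:=2$. Define inductively
\[
w_n:=w_{n-1}^{q_{n-1}}u_n ,
\]
where $u_n$ is given by Step 2, with $b$ so large that $\|\nu_{w_n}-\nu_n\|\le1/n$. Then choose any integer
\[
q_n\ge\max\big\{e^{C_np_n},\ n^2,\ n(r_{n+1}+|y_{n+1}|+2)\big\}.
\]
Let $\kappa$ be the limit of the words $w_n$. Then (a) holds. The freedom in choosing the $q_n$ gives uncountably many different sequences $\kappa$.

We check (b) in three ranges.
\begin{itemize}
\item For $np_n<j\le q_np_n$, it follows from \eqref{eq:periodic}.
\item For $q_np_n<j\le p_{n+1}$, the prefix of length $j$ consists of $w_n^{q_n}$, a power of $y_{n+1}$, and at most $r_{n+1}+|y_{n+1}|$ other letters. By \eqref{eq:edge}, $E_j(\kappa)$ is within $1/n$ of the segment joining $\nu_{w_n}$ to $\nu_{n+1}$.
\item For $p_{n+1}<j\le q_{n+1}p_{n+1}$, the prefix is a power of $w_{n+1}$ followed by a prefix of $\kappa$ of length $j'<p_{n+1}$. Either $j'$ is in one of the first two ranges, or $j'/j\le n/q_n\le1/n$. In both cases (b) follows from \eqref{eq:edge}.
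\end{itemize}

\emph{Step 4: $\sigma^j\kappa\prec\kappa$ for all $j\ge1$.}
The sequence $\kappa$ is a concatenation of blocks $w_0,u_1,u_2,\dots$. Each block is even and ends with $\sR^m$.

Suppose first that $\sigma^j\kappa$ does not start at the beginning of a block $w_0$, and let $v$ be its first $m$ letters. If $v$ reaches into a later block $w_0$, then $v$ begins with $\sR\sR\prec\sR\sL$. Otherwise $v$ is a non-initial subword of $w_0$, or a subword of some $\sR^mu_n$. In every case $v\prec P$.

Suppose now that $\sigma^j\kappa$ starts at the beginning of a block $w_0$. Take the least $n$ such that this position is not the beginning of the copy of $w_n$ which contains it. Then $\sigma^j\kappa$ begins with $w_{n-1}^iu_n$ for some $1\le i<q_{n-1}$, while $\kappa$ begins with $w_{n-1}^iP$. The word $w_{n-1}^i$ is even, and the first $m$ letters of $u_n$ form a word smaller than $P$. So $\sigma^j\kappa\prec\kappa$.

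\emph{Step 5: the slope.}
The sequence $\kappa$ contains infinitely many letters $\sL$ and arbitrarily long runs of $\sR$, so it is not eventually periodic. By (K4) it is the kneading sequence of a quadratic map. Since $\kappa$ begins with $P$, (K3) shows that this map has entropy $\log s$ for some $s\in[s_-,s_+]$.

Suppose that the turning point of $T_s$ has period $d$. Then $d\geq 3$. By (K2), $\kappa_{i+d}=\kappa_i$ whenever $d\nmid i$. The long runs of $\sR$ then force $\kappa_i=\sR$ for all such $i$, contradicting $\kappa_2=\sL$. So the turning point is not periodic, and $T_s$ has kneading sequence $\kappa$ by (K2). As $\kappa$ is not eventually periodic, $s\in\Sl$.
\end{proof}

\subsection{Concluding the proofs}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For a finite word $y$, let $s(y):=\inf\{s\in\Sl:y^\infty\in\Sigma_s\}$, with $\inf\emptyset=2$. For $k\ge2$, let $O_{y,k}$ be the union of $(\sqrt2,s(y))$ with the set of slopes $s$ for which there are $w$ and $q$ such that
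\begin{itemize}
\item the first $q|w|$ iterates of the turning point of $T_s$ avoid it and spell $w^q$;
\item $\|\nu_w-\nu_y\|\le1/k$ and $q\ge e^{C_k|w|}$.
\end{itemize}
The set $O_{y,k}$ is open. It is dense by Proposition~\ref{prop:build}, applied with $s_->s(y)$ and $\nu_n\equiv\nu_y$.

Let $\mathfrak R$ be the intersection of $\Sl$ with all the sets $O_{y,k}$, with the countably many values $s(y)$ removed. This set is residual. Let $s\in\mathfrak R$ and $f\in\U^H_s$. If $y^\infty\in\Sigma_s$, then $s>s(y)$, so Theorem~\ref{thm:criterion} gives $\nu_y\in V(x)$ for almost every $x$. These countably many measures are dense in $\M_s$, by (K5) and Lemma~\ref{lem:identify}. Since $V(x)$ is closed, $V(x)=\M_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Choose $s_-<s_+$ in $\Sl$ inside the given interval, so that $\mathcal C\subset\M_{s_-}$. Since $\mathcal C$ is compact and connected, for each $i$ there is a finite $(1/i)$-dense chain in $\mathcal C$, with steps at most $1/i$, which starts and ends at a fixed base point. Concatenate these chains, and approximate their terms more and more closely using (K5). This gives periodic measures $\nu_n\in\M_{s_-}$ with $\|\nu_n-\nu_{n+1}\|\to0$, whose set of accumulation points is $\mathcal C$.

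Let $s$ be given by Proposition~\ref{prop:build}, let $f\in\U^H_s$, and put $N_n:=\lceil e^{C_np_n}\rceil$. Apply Proposition~\ref{prop:capture} with $k=n$ and $w=w_n$. By the Borel--Cantelli lemma, for almost every $x$ and all large $n$,
\[
\dist\big(E_t(\iota(x)),\mathcal H(np_n,t)\big)\le3/n\qquad\text{for all }t\ge N_n .
\]
If $t\le N_{n+1}$, then $t+1\le q_{n+1}p_{n+1}$. So Proposition~\ref{prop:build}(b) applies to every measure which spans $\mathcal H(np_n,t)$. Therefore
\[
\max_{N_n\le t\le N_{n+1}}\|E_t(\iota(x))-\nu_n\|\to0 ,
\]
and $V(x)=\mathcal C$.
\end{proof}

\section{Proof of Theorem \ref{thm:classification}}\label{sec:classification}

Clearly (2) implies (3). We show that (1) implies (2), and that (3) fails when (1) fails. Write $\kappa=\kappa(s)$.

\subsection{Existence of a physical measure}
Suppose that $E_t(\kappa)\to\nu$, and let $f\in\U_s$. If, for every $K$, the $K$-free times of $x$ have density zero, then $E_t(\iota(x))\to\nu$ by Lemma~\ref{lem:parse}. If this holds for almost every $x$, we are done. So assume that, for a set of $x$ of positive measure, the $K$-free times have positive upper density for some $K$.

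Let $M_t(x)$ be the closure of the $f^t$-image of the lap containing $x$. By Lemma~\ref{lem:ends}, it takes only finitely many values at $K$-free times. Call a $K$-free time $t$ \emph{$r$-good} if $\iota_t\cdots\iota_{t+r-1}$ begins the itinerary of neither endpoint of $M_t(x)$.

If a $K$-free time $t$ is not $r$-good, then by Lemma~\ref{lem:ends} there is no $K$-free time in $[t+K+1,t+r]$. Such times therefore have upper density at most $(K+1)/r$. So for large $r$ the $r$-good times have positive upper density. There are only countably many choices involved. Hence there are an interval $M$ and a lap $Z$ of some $f^r$, with $\overline Z$ containing neither endpoint of $M$ and $Z\subset M$, such that
\begin{equation}\label{eq:returns}
\{t:\ M_t(x)=M,\ f^t(x)\in Z\}
\end{equation}
has positive upper density for a set of $x$ of positive measure.

We now induce on $Z$. For $y\in Z$ put $M^0:=M$, and let $M^{t+1}$ be the image of the part of $M^t$ on the same side of $c$ as $f^t(y)$. Let $\tau(y)$ be the first $t\ge1$ with $M^t=M$ and $f^t(y)\in Z$, and put $F:=f^\tau$. Successive elements of \eqref{eq:returns} correspond to successive iterates of $F$.

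Every branch of every iterate of $F$ maps onto $Z$, and extends to a diffeomorphism onto the interior of $M$. By the Koebe principle \cite[Section IV.1]{dMvS}, these branches have uniformly bounded distortion. If $\tau=\infty$ on a set of positive measure, it follows that almost every point has only finitely many returns. Since preimages of null sets under $f$ are null, this contradicts the choice of $M$ and $Z$.

So $F$ is defined almost everywhere. By bounded distortion, it has an ergodic invariant probability equivalent to Lebesgue measure, on the $\sigma$-algebra generated by itineraries. The function $\tau$ is integrable, since otherwise \eqref{eq:returns} would have density zero almost everywhere. Apply Birkhoff's theorem to $\tau$, and to the number of occurrences of a given word which start before time $\tau$. This shows that $E_t(\iota(y))$ converges, to a limit independent of $y$, for almost every $y\in Z$.

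It remains to pass from $Z$ to $I$. The two endpoints of $Z$ reach $c$ at different times, so $H(Z)$ is non-degenerate. By exactness, for all large $n$ the interval $f^n(\overline Z)$ contains $H^{-1}((0,1))$, and in particular contains $c$. Then $f^{n+1}(\overline Z)\supset[c,1]$ and $f^{n+2}(\overline Z)=I$. Since $f$ maps null sets to null sets, almost every point of $I$ has the same limit. By Lemma~\ref{lem:identify}, $f$ has a physical measure.

\subsection{Construction of a non-statistical map}
Suppose that $E_t(\kappa)$ does not converge. We make the critical point so flat that typical orbits copy this oscillation.

Let $\delta_j:=2^{-j}$ for $j\geq1$. Let $\chi_j\ge0$ be a convex $C^\infty$ function on $[0,1]$ which is positive exactly on $[0,\delta_j)$. For constants $B_j>0$ to be chosen, put
\[
\psi(x):=x^{-1/2}+\sum_jB_j\chi_j(x),\qquad\varphi(x):=\int_0^x\psi^{-2},\qquad f_a(x):=1-a\frac{\varphi(|x|)}{\varphi(1)} .
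\]
Here $f_a$ acts on $[-1,1]$. The sum is locally finite on $(0,1]$, and $0<\varphi'(x)\le x$ there. So $f_a$ is $C^1$, and it is $C^\infty$ away from $0$. Since $S\varphi=-2\psi''/\psi<0$, it has negative Schwarzian derivative. By (K4) and (K3), for any choice of the $B_j$ there is $a$ such that $f_a$ has kneading sequence $\kappa$ and defines an element of $\U_s$.

Suppose that $B_1,\dots,B_{j-1}$ have been chosen. They determine $\psi$ on $[\delta_j,1]$, and hence the maps
\[
g_a(x):=1-a\frac{\varphi^*(|x|)}{\varphi^*(1)},\qquad\text{where }\ \varphi^*(x):=\int_{\delta_j}^{\max\{x,\delta_j\}}\psi^{-2}.
\]
These maps are constant on $[-\delta_j,\delta_j]$. Let $A$ be the compact set of $a\in[0,2]$ such that, for all $i\geq1$, the point $g_a^i(0)$ lies in the closed half of $[-1,1]$ indicated by $\kappa_i$.

\begin{lem}\label{lem:plateau}
For $a\in A$ we have $|g_a^i(0)|>\delta_j$ for all $i\ge1$, and almost every $g_a$-orbit enters $(-\delta_j,\delta_j)$.
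\end{lem}

\begin{proof}
Suppose that $|g_a^d(0)|\le\delta_j$, with $d\geq1$ minimal. Then $d\geq2$, and $\kappa_{i+d}=\kappa_i$ whenever $d\nmid i$. Let $J$ be the closed convex hull of the orbit of the turning point under $T_s^d$. The interval $T_s(J)$ lies on the right of the turning point, and $T_s^{d-1}$ is monotone on it. So $T_s^d(J)\subset J$ and $J\neq I$. This contradicts exactness, and proves the first claim.

Let $\Lambda$ be the compact set of points whose orbits avoid $(-\delta_j,\delta_j)$. On $\{\delta_j\le|x|\le1\}$ the map $g_a$ is smooth, with non-zero derivative and negative Schwarzian derivative. Suppose that $\Lambda$ contains a non-repelling periodic orbit. By Singer's argument, one of the points $\pm\delta_j,\pm1$ then has a periodic itinerary. This makes $\kappa$ eventually periodic, which is false.

By Ma\~n\'e's theorem, a compact invariant set of a $C^2$ interval map which contains no critical point and no non-repelling periodic point is hyperbolic and has measure zero \cite{Man}, \cite[Chapter III]{dMvS}. Applying this to a smooth extension of the two branches of $g_a$, we see that $\Lambda$ is null.
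\end{proof}

The measure of the set of points which enter $(-\delta_j,\delta_j)$ before time $N$ is lower semicontinuous in $a$ and non-decreasing in $N$. By Lemma~\ref{lem:plateau} and compactness, there is $N_j$ such that, for every $a\in A$, all points outside a set of measure $2^{-j}$ enter before time $N_j$. Choose $n_j\ge jN_j$ so that $E_{n_j}(\kappa)$ is within $1/j$ of one of two fixed distinct accumulation points of $E_t(\kappa)$, according to the parity of $j$.

Whatever the later constants are, we have
\[
0\le\varphi-\varphi^*\le\int_0^{\delta_j}\big(x^{-1/2}+B_j\chi_j(x)\big)^{-2}dx ,
\]
and the right side tends to $0$ as $B_j\to\infty$. Any limit, as $B_j\to\infty$, of parameters $a$ for which $f_a$ has kneading sequence $\kappa$ belongs to $A$. So we can fix $B_j$ so large that the following holds. For every such $a$ there is $a'\in A$ such that the first $N_j+n_j$ iterates of $f_a$ and $g_{a'}$ differ everywhere by less than $\delta_j$.

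This completes the choice of the constants. Let $f=f_a$ have kneading sequence $\kappa$. By Lemma~\ref{lem:plateau}, for $x$ outside a set of measure $2^{-j}$, the $f$-itinerary of $x$ contains $\kappa_1\cdots\kappa_{n_j}$ starting at some time $i\le N_j$. By \eqref{eq:edge},
\[
\|E_{i+n_j}(\iota(x))-E_{n_j}(\kappa)\|\le\frac{N_j+1}{n_j}\le\frac2j .
\]
By the Borel--Cantelli lemma, for almost every $x$ this holds for all large $j$. Hence $V(x)$ has at least two elements, and $f$ is non-statistical. \qed

\end{document}
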